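\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{Otter's Threshold and the Alignment\\ of Several Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two correlated Erd\H{o}s--R\'enyi graphs of large constant degree can be aligned
by comparing neighbourhoods precisely when their correlation exceeds
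$\sqrt\alpha$, where $\alpha\approx0.338$ is Otter's constant. We determine the
corresponding threshold for any fixed number $m$ of graphs with exchangeable
edge correlations. It is given by explicit infinite products over unlabelled
rooted trees. In the standard subsampling model the threshold remains
$\sqrt\alpha$ for every $m$, and the critical value belongs to the impossible
phase. This answers a question of Even and Ganassali for local methods at large
degree. The threshold is not universal, however. Three graphs sharing a common
core of edges can be partially aligned in polynomial time strictly below
$\sqrt\alpha$, and for $m$ such graphs the threshold decreases to $\alpha$ as
$m\to\infty$. The proofs rest on a perturbation theory for the likelihood ratio
of $m$ Galton--Watson trees in the space $L^{m/(m-1)}$.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
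05C80, 60J80 (primary), 05C05, 60G55, 68Q87 (secondary).}

\section{Introduction}

This work concerns random graphs $G_1,\dots,G_m$ on the vertex set $[n]$, in which
different pairs $e$ of vertices behave independently and
\begin{equation}
\label{eq:model}
\P\bigl\{\{i: e\in G_i\}=I\bigr\}=\frac{\lambda a_{|I|}}{n}\;,
\qquad \emptyset\neq I\subset[m]\;.
\end{equation}
The rates $a_1,\dots,a_m$ are nonnegative, and we always assume $a_1>0$, so that
each graph has some edges of its own. We set
\[
\sigma_k:=\sum_{I\supset[k]}a_{|I|}\;,\qquad s:=\sigma_2\;,
\]
and normalise so that $\sigma_1=1$. Each $G_i$ is then an Erd\H{o}s--R\'enyi graph
with edge probability $\lambda/n$, and $\sigma_k$ is the probability that an edge
of $G_1$ also lies in $G_2,\dots,G_k$. The number $s$, assumed positive, is the
\emph{correlation}. The graphs are observed after independent uniform relabellings
of their vertices. The \emph{alignment problem} asks for the \emph{correct} tuples
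$(v_1,\dots,v_m)$, namely those whose entries come from a single vertex of $[n]$.
\medskip

For two graphs, much is known. Neighbourhoods in a sparse graph are trees, and
Ganassali and Massouli\'e~\cite{GM} proposed to match two vertices when their
neighbourhoods pass a test of correlation. Ganassali, Lelarge and
Massouli\'e~\cite{GLM} showed that any \emph{one-sided} test for Galton--Watson
trees, that is, one with vanishing type~I error and non-vanishing power, yields a
polynomial-time algorithm for partial alignment. They conjectured that no such
algorithm exists otherwise. Ganassali, Massouli\'e and Semerjian~\cite{GMS} then
proved that there is no one-sided test if $s\le\sqrt\alpha$, and that there is one
if $s>\sqrt\alpha$ and $\lambda$ is large. Here $\alpha\approx0.3383$ is the radius
of convergence of the generating series of unlabelled rooted
trees~\cite{Otter}. The same threshold appears in the algorithms
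of~\cite{MWXY,CWY} and in the low-degree lower bounds of~\cite{DDL,Li}.

For three or more graphs, the known thresholds are information-theoretic;
see Ameen and Hajek~\cite{AH1,AH2} and Vassaux and Massouli\'e~\cite{VM}. At that
level additional graphs do help: several graphs can sometimes be aligned exactly
when no two of them can~\cite{AH1}. Even and Ganassali~\cite{EG} studied
computational limits for Gaussian weights, and asked whether Otter's constant still
governs the computational barrier for three or more Erd\H{o}s--R\'enyi graphs, or
whether a different phenomenon arises. We show that both happen, and give the
criterion that separates the two cases.

\begin{rmk}
Our impossibility results concern the tree problem and, through it, rules that
compare neighbourhoods. This is the sense in which the barrier for two graphs is
established in~\cite{GMS}. We prove no lower bound against arbitrary
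polynomial-time algorithms. Throughout, $m$ and the rates are fixed and $\lambda$
is large in terms of them.
\end{rmk}

Three kinds of parameters enter the answer:
\begin{itemize}
\item \textit{the number of graphs} $m\ge2$,
\item \textit{the pair correlation} $s\in(0,1)$,
\item \textit{the higher correlations} $\sigma_3,\dots,\sigma_m$.
\end{itemize}
They do so through the numbers
\begin{equation}
\label{eq:Lambda}
\Lambda_k:=\sigma_k^{k/(k-1)}Z_k(s)\;,\qquad
Z_k(s):=\prod_{\tau}z_k\bigl(s^{|\tau|}\bigr)\;,
\end{equation}
where $\tau$ runs over all finite unlabelled rooted trees, $|\tau|$ is the number
of vertices, and
\begin{equation}
\label{eq:z}
z_k(\rho):=\frac{1}{1-\rho}\,\bigl(1+(k-1)\rho\bigr)^{-\frac1{2(k-1)}}
\Bigl(1+\frac{\rho}{k-1}\Bigr)^{-\frac{k-1}2}\;.
\end{equation}
The products converge exactly when $s\le\sqrt\alpha$. We call the model
\begin{itemize}
\item \emph{subcritical} if $s\le\sqrt\alpha$ and $\Lambda_k<1$ for all $3\le k\le m$;
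\item \emph{supercritical} if $s>\sqrt\alpha$, or if $\Lambda_k>1$ for some $3\le k\le m$.
\end{itemize}
This leaves out only the boundary $\max_{k\ge3}\Lambda_k=1$. Here is an informal
list of what we prove for large $\lambda$.
\begin{enumerate}
\item We locate the threshold for testing correlation among $m$ trees.
\begin{itemize}
\item[(a)] In a subcritical model the likelihood ratio is bounded in $L^{m/(m-1)}$,
uniformly in the depth, and there is no one-sided test; see Theorem~\ref{thm:sub}.
\item[(b)] In a supercritical model there is a one-sided test; see
Theorem~\ref{thm:sup}.
\end{itemize}
\item We evaluate the criterion.
\begin{itemize}
\item[(a)] If the graphs are independent subsamples of one parent graph, the
threshold is $\sqrt\alpha$ for every $m$; see Corollary~\ref{cor:subsample}.
\item[(b)] If they consist of a common core and private edges, the threshold $s_m$
satisfies $\sqrt\alpha=s_2>s_3>\dots$ and $s_m\to\alpha$; see
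Corollary~\ref{cor:core}.
\end{itemize}
\item We return to graphs. In a subcritical model, a local rule that accepts a
positive fraction of the correct tuples accepts a positive fraction of all tuples;
see Theorem~\ref{thm:local}. In a supercritical model, a polynomial-time algorithm
aligns all but a small fraction of the vertices without error; see
Theorem~\ref{thm:algo}.
\end{enumerate}

The impossibility proof in~\cite{GMS} is an exact computation of a second moment.
For $m\ge3$ this route is closed: already for the degrees of the roots, the second
moment is infinite as soon as $\sigma_3>0$. We work instead with the exponent
$m/(m-1)$, for which the recursion defining the trees can be expanded in a power
series uniformly in $\lambda$. The number $\Lambda_m$ then controls the linear term
on the large values of the likelihood ratio.\medskip

Section~\ref{sec:trees} sets up the tree problem and examines the products $Z_k$.
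Section~\ref{sec:pert} develops the power series, which Section~\ref{sec:gauss}
uses to compute the limit $\lambda\to\infty$ at fixed depth. The threshold is
established in Section~\ref{sec:threshold} and applied to graphs in
Section~\ref{sec:graphs}.

\medskip\noindent
\textbf{Notations:} We write $[m]=\{1,\dots,m\}$, $x_+=\max(x,0)$, and
\[
p_k=\frac{k}{k-1}\;,\qquad p=p_m\;,\qquad \kappa=p-1=\frac1{m-1}=\frac pm\;.
\]
The norm $\|\cdot\|_q$ of a density is taken with respect to its reference
probability measure. The positive constants $c,C$ may change from line to line.
For the Mecke equation and for multiple Poisson integrals we refer
to~\cite[Chapters~4 and~12]{LP}.

\section{Correlated Trees}
\label{sec:trees}

\subsection{Couplings and Their Lifts}

Let $X$ be a countable set with a probability measure $\pi$ of full support. A
\emph{coupling} is an exchangeable probability measure $\nu$ on $X^m$ whose
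one-dimensional marginals equal $\pi$. We write $L$ for its density with respect to
$\pi^{\otimes m}$, and $\nu_J$ for its marginal on $X^J$. For a function $f$ on
$X^m$, let $f_J$ be obtained by integrating out the coordinates outside $J$ against
$\pi$. The \emph{pair operator} of $\nu$ is the self-adjoint Markov operator on
$L^2(\pi)$ with kernel $L_{\{1,2\}}$.

Let $\cM(X)$ be the set of finite multisets in $X$, and let $\Omega=\cM(X)^m$, with
componentwise addition. We identify $x\in X^I$ with the element of $\Omega$ whose
$i$th component is the single point $x_i$ if $i\in I$, and is empty otherwise. For
each nonempty $I$, take an independent Poisson process on $X^I$ with intensity
$\lambda a_{|I|}\nu_I$, and call its points \emph{clusters} of type $I$. The
\emph{lift} $\Phi\nu$ is the law of the sum of all clusters. It is a coupling on
$\cM(X)$ whose marginal is the Poisson law with intensity $\lambda\pi$. Two
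properties will be used repeatedly.
\begin{itemize}
\item[(P1)] Any $k$ of the $m$ graphs follow a model of the form~\eqref{eq:model},
with the same $\sigma_1,\dots,\sigma_k$ and a positive private rate. The marginal
$(\Phi\nu)_{[k]}$ is the lift of $\nu_{[k]}$ in that model.
\item[(P2)] Lifting commutes with taking images under a map $f:X\to Y$. If $L$
depends only on the values of $f$, then the density of $\Phi\nu$ depends only on
the image configuration in $\cM(Y)^m$, and equals the density of the lift on $Y$.
Indeed, given their images, the points are then independent with laws
$\pi(\cdot\,|\,f)$, both under $\Phi\nu$ and under the reference measure.
\end{itemize}

Let $\cX_0$ be a single point and $\cX_{d+1}=\cM(\cX_d)$. Thus $\cX_d$ is the set of
unlabelled rooted trees of depth at most $d$. Let $P_0$ be the trivial coupling and
$P_{d+1}=\Phi P_d$. Then $P_d$ is the limit law, as $n\to\infty$, of the balls of
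radius $d$ around a correct tuple. Its marginal $\pi_d$ is the
$\Poi(\lambda)$ Galton--Watson law, and the balls around a uniformly chosen tuple
have limit law $Q_d=\pi_d^{\otimes m}$. We write $L_d=\mathrm dP_d/\mathrm dQ_d$, and
$L_d^{(k)}$ for the same density with $k$ trees. Under truncation of trees,
$(L_d)_d$ is a martingale.

A \emph{one-sided test} is a sequence of events $E_d\subset\cX_d^m$ with
$Q_d(E_d)\to0$ and $\liminf P_d(E_d)>0$. One exists if and only if the projective
limit $P_\infty$ is not absolutely continuous with respect to $Q_\infty$. We need
the following result on two trees.

\begin{thm}[Ganassali, Massouli\'e and Semerjian~\cite{GMS}]
\label{thm:GMS}
For every $\lambda>0$ there is an orthonormal family $(f_\tau)_{\tau\in\cX_d}$ in
$L^2(\pi_d)$ such that
$L_d^{(2)}(t,t')=\sum_{\tau\in\cX_d}s^{|\tau|-1}f_\tau(t)f_\tau(t')$.
\end{thm}

\begin{ex}
\label{ex:models}
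In the \emph{subsampling model} of~\cite{AH1,VM}, each $G_i$ keeps each edge of a
parent graph with probability $s$, independently. The parent has edge probability
$\lambda/(sn)$. Here $a_j=s^{j-1}(1-s)^{m-j}$ and $\sigma_k=s^{k-1}$. In the
\emph{common-core model}, an edge belongs to all graphs or to only one. Here
$a_m=s$, $a_1=1-s$ and $\sigma_k=s$ for $k\ge2$. Any two graphs have the same joint
law in both models.
\end{ex}

\subsection{Products over Rooted Trees}

The generating series of unlabelled rooted trees satisfies
\begin{equation}
\label{eq:otter}
T(x):=\sum_\tau x^{|\tau|}=x\prod_\tau\bigl(1-x^{|\tau|}\bigr)^{-1}\;,
\qquad T(\alpha)=1\;,
\end{equation}
and diverges for $x>\alpha$~\cite{Otter}. Since $z_2(\rho)=(1-\rho^2)^{-1}$, we have
$\Lambda_2=T(s^2)$.

\begin{lem}
\label{lem:z}
The function $\log z_k(\rho)$ vanishes at $0$, and is an increasing Lipschitz function
of $\rho^2$ on compact subsets of $[0,1)$. For $\rho\in(0,1)$, the sequence
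$z_k(\rho)$ increases strictly to $\mathrm e^{-\rho/2}/(1-\rho)$ as $k\to\infty$, and
\[
z_2(\rho)<z_k(\rho)<z_2(\rho)^{k^2/(4(k-1))}\qquad\text{for }k\ge3\;.
\]
\end{lem}

\begin{proof}
With $r=k-1$, differentiation gives
\[
(\log z_k)'(\rho)=\frac{k^2\rho(1+\rho)}{2(1-\rho)(1+r\rho)(r+\rho)}
=\biggl[1-\Bigl(\frac{k-2}{k}\cdot\frac{1-\rho}{1+\rho}\Bigr)^2\biggr]^{-1}
(\log z_2)'(\rho)\;.
\]
The factor in front of $(\log z_2)'$ increases strictly with $k$. For $k\ge3$ it lies
strictly between $1$ and $k^2/(4(k-1))$. The limit is read off from~\eqref{eq:z}.
\end{proof}

\section{Perturbation of Poisson Measures}
\label{sec:pert}

Fix $(X,\pi)$. The finite signed measures on $\Omega$ form a commutative Banach
algebra under convolution, with unit $\delta_0$. Let $\Pi_t$ be the law of $m$
independent Poisson processes of intensity $t\pi$, and set
$\|\mu\|_{q,t}=\|\mathrm d\mu/\mathrm d\Pi_t\|_{L^q(\Pi_t)}$. Then
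$\Pi_t*\Pi_u=\Pi_{t+u}$ and
\begin{equation}
\label{eq:submult}
\|\mu*\mu'\|_{q,t+u}\le\|\mu\|_{q,t}\,\|\mu'\|_{q,u}\;,\qquad 1\le q\le\infty\;.
\end{equation}
Indeed, the density of $\mu*\mu'$ is the conditional expectation of the product of
the two densities, given the sum of the two configurations.

For $J\subset[m]$ and $h\in L^1(\pi^{\otimes J})$, define the signed measures
\[
\langle h\rangle=\sum_{x\in X^J}h(x)\,\pi^{\otimes J}(x)\,\delta_x\;,\qquad
[h]=\sum_{x\in X^J}h(x)\,\pi^{\otimes J}(x)\prod_{i\in J}(\delta_{x_i}-\delta_0)\;.
\]
The product is a convolution, and $x_i$ is placed in component $i$. Expanding
$\delta_x=\prod_i(\delta_0+(\delta_{x_i}-\delta_0))$ in the formula for a compound
Poisson law, we obtain
\begin{equation}
\label{eq:exp}
\Phi\nu=\exp\Bigl(\lambda\sum_{I\ne\emptyset}a_{|I|}\bigl(\langle L_I\rangle-\delta_0\bigr)\Bigr)
=\Pi_\lambda*\exp\Bigl(\lambda\sum_{|J|\ge2}\sigma_{|J|}[L_J]\Bigr)\;.
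\end{equation}

\begin{lem}
\label{lem:chaos}
Let $h\in L^q(\pi^{\otimes J})$, where $|J|=k$ and $1\le q\le2$. For all $j\ge1$,
\[
\bigl\|[h]^{*j}*\Pi_t\bigr\|_{q,t}\le
2^{jk}\Bigl(\frac{j!}{t^j}\Bigr)^{k(1-1/q)}\|h\|_q^j\;.
\]
\end{lem}

\begin{proof}
Extend the definition of $[g]$ to functions $g$ with $j$ variables in each component
$i\in J$, so that $[h]^{*j}=[h^{\otimes j}]$. Consider the linear map sending $g$ to
the density of $[g]*\Pi_t$. Its norm on $L^1$ is at most $2^{jk}$, by the obvious
bound on total variation. By the Mecke equation, the density equals $t^{-jk}$ times
the multiple compensated Poisson integral of $g$, of order $j$ in each of the $k$
independent processes. The Wiener--It\^o isometry bounds the norm of the map on
$L^2$ by $t^{-jk}(j!\,t^j)^{k/2}$. The Riesz--Thorin theorem gives the claim.
\end{proof}

For $q=p_k$ the exponent $k(1-1/q)$ equals $1$. The bound then cancels both the
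factorial and the power of $\lambda$ in the exponential series~\eqref{eq:exp}. This
is the reason for our choice of exponents.

To use this, we set aside half of the private points. Put
\[
\varepsilon=a_1/2\;,\qquad B=4^m/\varepsilon\;,
\]
and write $\Phi\nu=\Phi'\nu*\Pi_{\varepsilon\lambda}$, where $\Phi'$ is defined with
$a_1-\varepsilon$ in place of $a_1$. After normalisation, $\Phi'$ is the lift of a
model of the same kind, with degree $(1-\varepsilon)\lambda$ and correlation
$s/(1-\varepsilon)<1$.

\begin{prop}
\label{prop:pert}
Let $\nu,\tilde\nu$ be couplings on $(X,\pi)$ with densities $L,\tilde L$, and let
$h=\tilde L-L$. Set
\[
\Delta'=\sum_{2\le|J|<m}\|h_J\|_{p_{|J|}}\;,\qquad \Delta=\Delta'+\|h\|_p\;.
\]
If $B\Delta\le\frac12$ and $\|\Phi'\nu\|_{p,(1-\varepsilon)\lambda}\le\Gamma$, then
\begin{align}
\label{eq:lip}
\|\Phi\tilde\nu-\Phi\nu\|_{p,\lambda}&\le2\Gamma B\Delta\;,\\
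\label{eq:taylor}
\bigl\|\Phi\tilde\nu-\Phi\nu-\lambda\sigma_m[h]*\Phi\nu\bigr\|_{p,\lambda}
&\le\Gamma\bigl(B\Delta'+2B^2\Delta^2\bigr)\;.
\end{align}
\end{prop}

\begin{proof}
By~\eqref{eq:exp},
\[
\Phi\tilde\nu=\Phi'\nu*\Pi_{\varepsilon\lambda}*
\prod_{|J|\ge2}\exp\bigl(\lambda\sigma_{|J|}[h_J]\bigr)\;.
\]
Split $\Pi_{\varepsilon\lambda}$ into $2^m$ factors $\Pi_t$, with
$t=2^{-m}\varepsilon\lambda$, and assign one of them to each $J$. Since
$p\le p_{|J|}$, Lemma~\ref{lem:chaos} gives
\[
\Bigl\|\frac{(\lambda\sigma_{|J|})^j}{j!}[h_J]^{*j}*\Pi_t\Bigr\|_{p,t}
\le\bigl(B\|h_J\|_{p_{|J|}}\bigr)^j\;.
\]
Expand the exponentials and apply~\eqref{eq:submult}. The terms of total order $j$
contribute at most $\Gamma(B\Delta)^j$, and those of order one with $J\ne[m]$ at most
$\Gamma B\Delta'$.
\end{proof}

\section{Large Degree at Fixed Depth}
\label{sec:gauss}

A Gaussian limit in distribution for two trees was obtained in~\cite{GMS}. We need
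the convergence of $L^p$ norms for $m$ trees.

Given a partition of $X$, let $\bar L$ be the average of $L$ over products of cells.
It is the density of a coupling $\bar\nu$. A family of couplings indexed by
$\lambda$ is called \emph{tame} if for every $\delta>0$ there is a $K$ such that, for
all large $\lambda$, some partition into cells of mass at least $1/K$ satisfies
\begin{equation}
\label{eq:tame}
\|L_J-\bar L_J\|_{p_{|J|}}\le\delta\qquad\text{for all }|J|\ge2\;.
\end{equation}
Since $\bar L\le K^m$, in a tame family the norms $\|L_J\|_{p_{|J|}}$ stay bounded, and
\begin{equation}
\label{eq:ui}
\|(L-M)_+\|_p\to0\qquad\text{whenever }M=M(\lambda)\to\infty\;.
\end{equation}
To check~\eqref{eq:tame}, it suffices to approximate each $L_J$ within $\delta/2$ by
some function that is constant on products of cells. Moreover, a family is tame as
soon as every sequence $\lambda\to\infty$ has a tame subsequence.

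\begin{lem}
\label{lem:finite}
Let $X$ be a fixed finite set. Suppose that, as $\lambda\to\infty$, the couplings $\nu$
converge to a coupling whose marginal has full support and whose pair operator $A$
has eigenvalues $\mu_i\ge0$. Then the family $\Phi\nu$ is tame, and
$\|\Phi\nu\|_{p,\lambda}^p\to\prod_iz_m(s\mu_i)$.
\end{lem}

\begin{proof}
A configuration is a vector of counts $N=(N_{i,x})_{i\in[m],x\in X}$. Let $P(N)$ and
$Q(N)$ be its probabilities under $\Phi\nu$ and $\Pi_\lambda$. Set
\[
y_{i,x}=\frac{N_{i,x}}{\lambda\pi(x)}\;,\qquad
w_{i,x}=\sqrt{\lambda\pi(x)}\,(y_{i,x}-1)\;,\qquad
V=\prod_{i,x}\sqrt{\lambda\pi(x)}\;.
\]
Under $P$, the vector $w$ converges to a centred Gaussian whose covariance $\Sigma$ has
identity blocks on the diagonal and blocks $sA$ elsewhere. The clusters of size one
bound the modulus of the characteristic function of $N$ by
$\exp(-a_1\lambda\sum_{i,x}\pi(x)(1-\cos\xi_{i,x}))$. Fourier inversion and dominated
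convergence therefore give
\begin{equation}
\label{eq:llt}
VP(N)=\varphi_\Sigma(w)+o(1)\;,\qquad VQ(N)=\varphi(w)+o(1)\;,
\end{equation}
uniformly in $N$. Here $\varphi_\Sigma$ and $\varphi$ are the Gaussian densities with
covariance $\Sigma$ and with identity covariance.

Next we prove the tail bound
\begin{equation}
\label{eq:dom}
P(N)^pQ(N)^{1-p}\le\prod_{i,x}C\lambda^{-1/2}\mathrm e^{-c|w_{i,x}|}\;.
\end{equation}
Fix $N$ and put $u_{i,x}=y_{i,x}^{1/m}$. Tilt $P$ by the weight
$N'\mapsto u^{N'}=\prod u_{i,x}^{N'_{i,x}}$, with $0^0=1$. This gives
$P(N)=u^{-N}\mathrm e^{\Psi}P_u(N)$, where $P_u$ is again the law of a Poisson sum of
clusters and
\[
\Psi=\lambda\sum_{I\neq\emptyset}a_{|I|}\,\E_\nu\Bigl[\prod_{i\in I}u_{i,x_i}-1\Bigr]\;.
\]
The inequality of arithmetic and geometric means gives
$\prod_{i\in I}u_{i,x_i}-1\le\frac1m\sum_{i\in I}(y_{i,x_i}-1)$. Keeping the exact value
when $|I|=1$, and using $\sigma_1=1$, we get
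\[
\Psi\le\lambda\sum_{i,x}\pi(x)\Bigl[\frac{y_{i,x}-1}m-a_1\psi(y_{i,x})\Bigr]\;,\qquad
\psi(y):=\frac{y-1}m-(y^{1/m}-1)\;.
\]
Under $P_u$, the clusters of size one contribute independent Poisson counts with means
$a_1\lambda\pi(x)u_{i,x}$. Hence $P_u(N)\le\prod C(1+\lambda u_{i,x})^{-1/2}$. By
Stirling's formula,
\[
Q(N)\ge\prod_{i,x}c\,(1+\lambda y_{i,x})^{-1/2}
\exp\bigl(-\lambda\pi(x)(y_{i,x}\log y_{i,x}-y_{i,x}+1)\bigr)\;.
\]
Since $p/m=p-1$, the terms $y\log y-y+1$ cancel, and
\[
P(N)^pQ(N)^{1-p}\le\prod_{i,x}C\,
\frac{(1+\lambda y_{i,x})^{(p-1)/2}}{(1+\lambda u_{i,x})^{p/2}}\,
\mathrm e^{-c\lambda\psi(y_{i,x})}\;.
\]
We have $\psi(y)\ge c(y-1)^2$ for $y\in[\frac12,2]$, and $\psi(y)\ge c(1+y)$ for all
other $y\ge0$. This proves~\eqref{eq:dom}.

By~\eqref{eq:llt} and~\eqref{eq:dom}, $\sum_NP^pQ^{1-p}$ converges to
$\int\varphi_\Sigma^p\varphi^{1-p}$. An eigenvalue $v$ of $\Sigma$ contributes the
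factor $v^{-\kappa/2}(1-\kappa(v-1))^{-1/2}$ to this integral. Each $\mu_i$ gives the
eigenvalue $1+(m-1)s\mu_i$ once and the eigenvalue $1-s\mu_i$ with multiplicity $m-1$.
Together these contribute $z_m(s\mu_i)$.

Finally, partition $\R^X$ into small cubes filling $[-R,R)^X$, together with the
complement of that box. Through $w$ this defines a partition of $\cM(X)$, whose cells
have positive limiting masses. On $[-R,R)^{[m]\times X}$ the density $P/Q$ converges
uniformly to a continuous function. Outside this set its $L^p$ norm is small for large
$R$, by~\eqref{eq:dom}. By (P1) the same holds for all marginals, with their own
exponents. This proves tameness.
\end{proof}

\begin{prop}
\label{prop:gauss}
Let $\nu$ be a tame family whose pair operators have eigenvalues
$\mu_1\ge\mu_2\ge\dots\ge0$ independent of $\lambda$. Then $\Phi\nu$ is tame and
$\|\Phi\nu\|_{p,\lambda}^p\to\prod_iz_m(s\mu_i)$. In particular, for each fixed $d$ the
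families $P_d$ and $\Phi'P_d$ are tame, and
\begin{equation}
\label{eq:limits}
\|L_{d+1}\|_p^p\to\prod_{\tau\in\cX_d}z_m\bigl(s^{|\tau|}\bigr)\;,\qquad
\|\Phi'P_d\|_{p,(1-\varepsilon)\lambda}^p\to
\prod_{\tau\in\cX_d}z_m\Bigl(\frac{s^{|\tau|}}{1-\varepsilon}\Bigr)\;.
\end{equation}
\end{prop}

\begin{proof}
Take partitions satisfying~\eqref{eq:tame} with $\delta$ small. The pair operator of
$\bar\nu$ is a compression of that of $\nu$. Its eigenvalues therefore satisfy
$0\le\bar\mu_i\le\mu_i$, and
\[
\sum_i(\mu_i^2-\bar\mu_i^2)=\|L_{\{1,2\}}-\bar L_{\{1,2\}}\|_2^2\le\delta^2\;.
\]
By Lemma~\ref{lem:z}, the products $\prod z_m(s\bar\mu_i)$ and $\prod z_m(s\mu_i)$
differ by $O(\delta^2)$.

The couplings induced on the cells range over a compact set. By (P2),
Lemma~\ref{lem:finite} applies along subsequences. It shows that $\Phi\bar\nu$ is tame
and that $\|\Phi\bar\nu\|_{p,\lambda}^p=\prod z_m(s\bar\mu_i)+o(1)$. Applied to $\Phi'$,
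it also bounds $\limsup\|\Phi'\bar\nu\|_{p,(1-\varepsilon)\lambda}^p$ by
$\prod z_m(s\mu_i/(1-\varepsilon))$, which is finite and independent of $\delta$.
Hence~\eqref{eq:lip} gives $\|\Phi\nu-\Phi\bar\nu\|_{p,\lambda}\le C\delta$ for large
$\lambda$, with $C$ independent of $\delta$. The same holds for all marginals by (P1).
Letting $\delta\to0$ proves the first assertion.

The rest follows by induction on $d$, using Theorem~\ref{thm:GMS} and applying the first
assertion to both $\Phi$ and $\Phi'$.
\end{proof}

\section{The Detection Threshold}
\label{sec:threshold}

\subsection{The Linearised Recursion}
\label{ssec:linear}

In this subsection we assume that $m\ge3$, that $s\le\sqrt\alpha$, and that
\begin{equation}
\label{eq:lower}
\limsup_{\lambda\to\infty}\,\sup_d\|L_d^{(k)}\|_{p_k}<\infty\qquad\text{for }2\le k<m\;.
\end{equation}
Fix a depth $D$. For $d\ge D$, regard $L_D$ as the density of a coupling $\nu$ on
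$(\cX_d,\pi_d)$. By (P2), $\Phi\nu$ has density $F:=L_{D+1}$, and the density $F'$ of
$\Phi'\nu$ is that of $\Phi'P_D$. By~\eqref{eq:limits}, Lemma~\ref{lem:z}
and~\eqref{eq:otter}, there is a constant $\Gamma$, \emph{independent of $D$}, such that
for large $\lambda$
\begin{equation}
\label{eq:Gamma}
\|F'\|_p\le\Gamma\;,\qquad \sigma_m\|F\|_p\le\theta+o(1)\;,\qquad
\text{where }\theta:=\Lambda_m^{1/p}\;.
\end{equation}
Here and below, $o(1)$ refers to $\lambda\to\infty$ with $D$ fixed, uniformly in $d\ge D$.

Let $\cA h$ be the density of $\lambda\sigma_m[h]*\Phi\nu$, the linear term
in~\eqref{eq:taylor}. Lemma~\ref{lem:chaos} with $j=1$ and~\eqref{eq:submult} give
\begin{equation}
\label{eq:crude}
\|\cA h\|_p\le\Gamma B\|h\|_p\;,\qquad \|\cA h\|_p\le C\lambda^{1-m/2}\|h\|_2\;.
\end{equation}
The second bound shows that only large values of $h$ matter. We therefore set
\[
\ell=\lambda^{1/4}\;,\qquad u_d=\|(L_d-\ell)_+\|_p\;.
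\]
The next lemma replaces $\Gamma B$ by $\theta$ on these large values.

\begin{lem}
\label{lem:linear}
If $u_d\le1$, then
\[
\|\cA(L_d-L_D)\|_p\le\Gamma Bu_d+o(1)\;,\qquad
\bigl\|\bigl(\cA(L_d-L_D)-\ell/2\bigr)_+\bigr\|_p\le\theta u_d+o(1)\;.
\]
\end{lem}

\begin{proof}
Write
\[
L_d-L_D=(L_d-\ell)_+-(L_D-\ell)_++\bigl(\min(L_d,\ell)-\min(L_D,\ell)\bigr)\;.
\]
The second term is $o(1)$ in $L^p$ by~\eqref{eq:ui}. The third is bounded by $\ell$, and
$\lambda^{1-m/2}\ell\to0$. By~\eqref{eq:crude}, the images of both under $\cA$ are $o(1)$
in $L^p$. This proves the first inequality, and leaves only $(L_d-\ell)_+$ to be
considered.

We first truncate the background. Let $M=\log\lambda$, and let $F^\flat$ be the density
of
\[
\bigl(\min(F',M)\,\Pi_{(1-\varepsilon)\lambda}\bigr)*\Pi_{\varepsilon\lambda}\;.
\]
Then $0\le F^\flat\le\min(F,M)$. Define $\cA^\flat$ like $\cA$, with $F^\flat\Pi_\lambda$ in
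place of $\Phi\nu$. As in~\eqref{eq:crude}, the norm of $\cA-\cA^\flat$ on $L^p$ is at
most $B\|(F'-M)_+\|_p$, which is $o(1)$ by~\eqref{eq:ui}.

Now let $H=\lambda^{m-1+1/8}$ and write $(L_d-\ell)_+=f+g$, where $f$ retains the values
up to $H$ and $g$ those above $H$. Since $(m-1)(2-p)=m-2$, we have
$\|f\|_2^2\le H^{2-p}=\lambda^{m-2+(2-p)/8}$. Lemma~\ref{lem:chaos}
and~\eqref{eq:submult} with $q=2$ give $\|\cA^\flat f\|_2^2\le CM^2\lambda^{(2-p)/8}$. As
$p<2$, it follows that
\[
\|(\cA^\flat f-\ell/2)_+\|_p^p\le(\ell/2)^{p-2}\|\cA^\flat f\|_2^2
\le CM^2\lambda^{-(2-p)/8}=o(1)\;.
\]
It thus remains to prove
\begin{equation}
\label{eq:far}
\|\cA^\flat g\|_p\le\sigma_m\|F\|_p\|g\|_p+o(1)\;.
\end{equation}

The function $g$ has very small mass:
\[
\beta:=\lambda\|g\|_1\le\lambda H^{1-p}=\lambda^{-\kappa/8}\;.
\]
We have $[g]=\sum_{J\subset[m]}(-1)^{m-|J|}\langle g_J\rangle$. By the Mecke equation,
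$\cA^\flat g=\sigma_m\sum_J(-1)^{m-|J|}G_J$, where
\[
G_J(\omega)=\lambda^{1-|J|}\sum_{x\in\omega^J}g_J(x)\,F^\flat(\omega-x)\;.
\]
The sum runs over all choices of one point from each component $\omega_i$, $i\in J$.
Let $\omega\sim\Pi_\lambda$ and $x\sim\pi_d^{\otimes J}$ be independent. The Mecke
equation also gives
\[
\|G_J\|_p^p=\lambda\,\E\bigl[g_J(x)\,F^\flat(\omega)\,G_J(\omega+x)^\kappa\bigr]\;.
\]
Write $G_J(\omega+x)=\sum_{S\subset J}U_S$, where $U_S$ collects the terms that use the
added point in exactly the components of $S$. Since $\kappa\le1$, we have
$G_J(\omega+x)^\kappa\le\sum_SU_S^\kappa$.

The term $S=[m]$ occurs only for $J=[m]$. It equals
$\lambda^{1-m}g(x)F^\flat(\omega)$ and contributes exactly $\|g\|_p^p\|F^\flat\|_p^p$.
For every other $S$ we have $\E[U_S\,|\,x]\le M\lambda^{1-|S|}g_S(x_S)$. By Jensen's
inequality, such a term contributes at most
\[
M^p\,\lambda^{1-(|S|-1)\kappa}\,\E\bigl[g_S^{1+\kappa}\bigr]\;.
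\]
For $S=\emptyset$ this equals $M^p\beta^p$. For $|S|=1$ it is at most $M^p\beta$, because
$g\le L_d$ implies $g_S\le1$. For $|S|=k$ with $2\le k<m$, put
$\vartheta=(k-1)\kappa<1$. H\"older's inequality and $g_S\le(L_d)_S$ bound the
contribution by
\[
M^p\lambda^{1-\vartheta}\bigl(\E g_S\bigr)^{1-\vartheta}\bigl(\E g_S^{p_k}\bigr)^{\vartheta}
\le M^p\beta^{1-\vartheta}\|L_d^{(k)}\|_{p_k}^{p_k\vartheta}\;.
\]
By~\eqref{eq:lower}, all these contributions are $o(1)$. Thus $\|G_J\|_p=o(1)$ for
$J\ne[m]$, and $\|G_{[m]}\|_p\le\|F\|_p\|g\|_p+o(1)$. This is~\eqref{eq:far}.
\end{proof}

\subsection{The Subcritical Case}

\begin{thm}
\label{thm:sub}
If the model is subcritical, then
\[
\lim_{\lambda\to\infty}\,\sup_d\|L_d\|_p^p=Z_m(s)<\infty\;.
\]
In particular, for all large $\lambda$ there is no one-sided test, and
\begin{equation}
\label{eq:holder}
P_d(E)\le C\,Q_d(E)^{1/m}\qquad\text{for all $d$ and all }E\subset\cX_d^m\;.
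\end{equation}
\end{thm}

\begin{proof}
We show by induction on $m$ that
\begin{equation}
\label{eq:cauchy}
\lim_{D\to\infty}\,\limsup_{\lambda\to\infty}\,\sup_{d\ge D}\|L_d-L_D\|_p=0\;.
\end{equation}
Since $\|L_d\|_p$ increases with $d$, this and~\eqref{eq:limits} give the stated limit.
The bound~\eqref{eq:holder} is then H\"older's inequality.

For $m=2$, the martingale property and Theorem~\ref{thm:GMS} give
$\|L_d-L_D\|_2^2=\sum_{\tau\in\cX_d\setminus\cX_D}s^{2|\tau|-2}$. This is bounded by the
tail of a convergent series, including when $s^2=\alpha$.

Let $m\ge3$. The models with fewer graphs are subcritical, so the induction hypothesis
yields~\eqref{eq:lower}. Thus Section~\ref{ssec:linear} applies, with $\theta<1$. Set
\[
K=\Gamma B+2\;,\qquad C_1=\Gamma\bigl(B+2B^2(K+1)^2\bigr)\;.
\]
These constants do not depend on $D$. Let $\eta\in(0,1)$ be so small that
$C_1\eta<1-\theta$ and $B(K+1)\eta\le\frac12$. For every sufficiently large $D$, and then
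every sufficiently large $\lambda$, we have
\begin{equation}
\label{eq:source}
\sup_{d\ge D}\sum_{2\le|J|<m}\|(L_d-L_D)_J\|_{p_{|J|}}\le\eta^2\;,\qquad
\|L_{D+1}-L_D\|_p\le\eta\;.
\end{equation}
The first inequality is the induction hypothesis. For the second, note that
$\|L_D\|_p$ and $\|L_{D+1}\|_p$ are both close to $Z_m(s)^{1/p}$ by~\eqref{eq:limits}.
The martingale property gives $\|\frac12(L_D+L_{D+1})\|_p\ge\|L_D\|_p$, so the claim
follows from the uniform convexity of $L^p$.

We now prove, by induction on $d\ge D$, that
\begin{equation}
\label{eq:invariant}
\|L_d-L_D\|_p\le K\eta\qquad\text{and}\qquad u_d\le\eta\;.
\end{equation}
For $d=D$ this follows from~\eqref{eq:ui}. Suppose that it holds for $d$, and apply
Proposition~\ref{prop:pert} with $\tilde\nu=P_d$. We have $\Delta'\le\eta^2$ and
$\Delta\le(K+1)\eta$, so that
\[
L_{d+1}=L_{D+1}+\cA(L_d-L_D)+r_d\;,\qquad\|r_d\|_p\le C_1\eta^2\;.
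\]
Moreover $\|(L_{D+1}-\ell/2)_+\|_p=o(1)$ by~\eqref{eq:ui}. Lemma~\ref{lem:linear}
and~\eqref{eq:source} now give
\[
\|L_{d+1}-L_D\|_p\le\eta+\Gamma B\eta+C_1\eta^2+o(1)\;,\qquad
u_{d+1}\le\theta\eta+C_1\eta^2+o(1)\;.
\]
The errors $o(1)$ are uniform in $d$. For $\lambda$ beyond a value independent of $d$,
\eqref{eq:invariant} therefore holds for $d+1$. As $\eta$ is arbitrarily small,
\eqref{eq:cauchy} follows.
\end{proof}

\subsection{The Supercritical Case}

The test below looks for one path in each tree, such that the branches along the paths
resemble each other and all the paths end at vertices of exceptionally large degree.

\begin{thm}
\label{thm:sup}
If the model is supercritical, then for all large $\lambda$ there is a one-sided test.
\end{thm}

\begin{proof}
If $s>\sqrt\alpha$, then $\Lambda_2=\infty$. After discarding some of the trees, we may
thus assume that $\sigma:=\sigma_m>0$ and $\Lambda_m>1$. By
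Proposition~\ref{prop:gauss} there are $D\ge1$ and $c>0$ such that, for large $\lambda$,
some cell average $\bar L$ of $L_D$ is bounded uniformly in $\lambda$ and satisfies
$\sigma\|\bar L\|_p\ge1+c$.

We first find an integer $b$, independent of $\lambda$, and an event
$A\subset(\cX_D^m)^b$ such that $a:=P_D^{\otimes b}(A)$ and $q:=Q_D^{\otimes b}(A)$
satisfy
\begin{equation}
\label{eq:event}
\sigma^ba\ge2q^{1/m}\;,\qquad \liminf_{\lambda\to\infty}a>0\;.
\end{equation}
Let $w=\bar L^\kappa$ and $Z=\|\bar L\|_p^p\ge1$, so that
$\E_{P_D}w=\E_{Q_D}w^m=Z$. Under the probability measure $wP_D/Z$, the variable $\log w$
has a mean $\gamma$ and a variance that are bounded uniformly in $\lambda$. Let
\[
A=\Bigl\{(t^1,\dots,t^b):\Bigl|\sum_{j=1}^b\log w(t^j)-b\gamma\Bigr|\le b\delta\Bigr\}\;.
\]
For $b$ large in terms of $\delta$, the inequalities of Chebyshev and Markov give
\[
a\ge\tfrac12Z^b\mathrm e^{-b(\gamma+\delta)}\;,\qquad
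q\le Z^b\mathrm e^{-mb(\gamma-\delta)}\;.
\]
Hence $a\ge\frac12(\|\bar L\|_p\,\mathrm e^{-2\delta})^bq^{1/m}$. Choosing first $\delta$
small and then $b$ large yields~\eqref{eq:event}.

Now fix $\lambda$ so large that $\mu:=(\lambda\sigma)^ba>1$. For a large integer $N$, let
\[
e_N=\mathrm e^{-\lambda\sigma}\frac{(\lambda\sigma)^N}{N!}\;,
\]
and let $r$ be the least integer with $\mu^re_N\ge1$. Then $\mu^re_N\le\mu$, and
$r/N\to\infty$ as $N\to\infty$.

Consider a path $v_{i,0},\dots,v_{i,br}$ from the root in each tree $i\in[m]$. For
$j<br$, the \emph{side tuple} at level $j$ consists of the subtrees rooted at the
$v_{i,j}$, with the branches through the $v_{i,j+1}$ removed, truncated at depth $D$. Call
the tuple of paths \emph{good} if each of the $r$ consecutive groups of $b$ side tuples
lies in $A$, and every endpoint has at least $N$ children. The test accepts if there is a
good tuple of paths. It depends only on the first $br+D$ generations.

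For independent trees, the Mecke equation and~\eqref{eq:event} bound the expected number
of good tuples by
\[
\lambda^{mbr}q^r\Bigl(\frac{\lambda^N}{N!}\Bigr)^m
\le\bigl(2^{-r}\mu^re_N\,\mathrm e^{\lambda\sigma}\sigma^{-N}\bigr)^m
\le\bigl(\mu\,\mathrm e^{\lambda}\,2^{-r}\sigma^{-N}\bigr)^m\;.
\]
This tends to $0$ as $N\to\infty$.

For correlated trees, the successive clusters of type $[m]$ form a common subtree, which
is a Galton--Watson tree with offspring law $\Poi(\lambda\sigma)$. Let $W$ count the good
paths in this subtree whose endpoint has exactly $N$ common children. By the Mecke
equation, the side tuples along a marked common path are independent with law $P_D$, and
independent of the offspring of the endpoint. Hence $\E W=\mu^re_N\ge1$.

Consider two distinct common paths whose last shared vertex lies in group
$i\in\{0,\dots,r-1\}$. We drop the condition on that group. The side tuples of the $i$
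earlier groups are shared, and those of the later groups are independent. Since
$\lambda\sigma\ge1$, we obtain
\[
\E[W(W-1)]\le\sum_{i=0}^{r-1}b\,(\lambda\sigma)^{2br-bi}a^{2r-i-2}e_N^2
\le\frac{b}{a^2(1-1/\mu)}(\E W)^2\;.
\]
Thus $\P\{W>0\}\ge(\E W)^2/\E W^2$ is bounded below uniformly in $N$. Letting $N$ grow
slowly with the available depth gives a one-sided test.
\end{proof}

\subsection{Evaluating the Criterion}

\begin{cor}
\label{cor:subsample}
Suppose that $\sigma_k\le s^{k/2}$ for $3\le k\le m$, as is the case in the subsampling
model. Then for all sufficiently large $\lambda$, a one-sided test exists if and only if
$s>\sqrt\alpha$.
\end{cor}

\begin{proof}
If $s>\sqrt\alpha$, the model is supercritical. If $s\le\sqrt\alpha$ and $k\ge3$,
Lemma~\ref{lem:z} and~\eqref{eq:otter} give
\[
\Lambda_k\le s^{k^2/(2(k-1))}Z_k(s)<\bigl(s^2Z_2(s)\bigr)^{k^2/(4(k-1))}
=T(s^2)^{k^2/(4(k-1))}\le1\;,
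\]
so the model is subcritical.
\end{proof}

\begin{cor}
\label{cor:core}
The equation $s^{m/(m-1)}Z_m(s)=1$ has a unique root $s_m$ in $(0,\sqrt\alpha\,]$, and
\[
\sqrt\alpha=s_2>s_3>s_4>\dots\;,\qquad\lim_{m\to\infty}s_m=\alpha\;.
\]
Every model with $m$ graphs and $s<s_m$ is subcritical. The common-core model is
supercritical for $s>s_m$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:z}, the function $s^{k/(k-1)}Z_k(s)$ is continuous on
$[0,\sqrt\alpha\,]$, and for $s>0$ it is strictly increasing in both $s$ and $k$. It
vanishes at $s=0$, and equals $1$ for $k=2$ and $s=\sqrt\alpha$. This gives the existence,
uniqueness and monotonicity of $s_m$. Since $\sigma_k\le s$ in every model, with equality
in the common-core model, it also gives the last two statements.

As $z_k(\rho)<1/(1-\rho)$, we have $\alpha^{k/(k-1)}Z_k(\alpha)<T(\alpha)=1$, so that
$s_k>\alpha$. For $s>\alpha$, monotone convergence gives
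$\lim_k\log Z_k(s)\ge\frac12\sum_\tau s^{|\tau|}=\infty$. Hence $s_k\to\alpha$.
\end{proof}

\begin{rmk}
Numerically, $s_3\approx0.57$, while $\sqrt\alpha\approx0.582$. The Gaussian limits in
Section~\ref{sec:gauss} depend only on $s$, and are the same for the two models of
Example~\ref{ex:models}. Yet for $m\ge3$ and $s_m<s\le\sqrt\alpha$, one model admits a
one-sided test and the other does not. In contrast with the case of two trees, the
threshold is therefore not determined by the Gaussian limit alone.
\end{rmk}

\section{Graph Alignment}
\label{sec:graphs}

In the proofs we use the true labels. Let $U=\bigcup_iG_i$, each edge $e$ carrying the
type $\{i:e\in G_i\}$. This is an Erd\H{o}s--R\'enyi graph with edge probability
$\bar\lambda/n$, where $\bar\lambda=\lambda\sum_Ia_{|I|}$. We use the standard
branching-process approximation. There is a constant $c_0=c_0(\bar\lambda)>0$ such that the
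balls of radius $R\le c_0\log n$ in $U$, around a fixed number of distinct vertices, are
within total variation $o(1)$ of independent typed Galton--Watson trees. In these trees
every vertex has $\Poi(\lambda a_{|I|})$ children of type $I$. The components of the root
in the $m$ graphs have joint law $P_R$.

\subsection{The Barrier for Local Rules}

A \emph{local rule} of radius $R$ accepts or rejects $(v_1,\dots,v_m)$ according to the
isomorphism types of the balls of radius $R$ around $v_i$ in $G_i$. It may depend on $n$.

\begin{thm}
\label{thm:local}
Let the model be subcritical and $\lambda$ large. For a local rule of radius at most
$c_0\log n$, let $x_n$ be the expected fraction of the $n$ correct tuples that it accepts.
Let $y_n$ be the expected fraction of all $n^m$ tuples that it accepts. Then
$x_n\le Cy_n^{1/m}+o(1)$ as $n\to\infty$.
\end{thm}

\begin{proof}
Let $E$ be the set of accepted tuples of trees. Then $x_n=P_R(E)+o(1)$ and
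$y_n=Q_R(E)+o(1)$. Apply~\eqref{eq:holder}.
\end{proof}

\subsection{A Polynomial-Time Algorithm}

We adapt two ideas developed for pairs of graphs in~\cite{GM,GLM}. A test is amplified by
applying it to several children, and the use of several disjoint branches also protects
against overlapping neighbourhoods. With more graphs, we must in addition reject tuples
that are only partly correct.

For a set partition $\fp$ of $[k]$, let $P^\fp$ be the law of $k$ trees that are correlated
within each block and independent between blocks. Write $P$ for the law with a single
block. For $E\subset\cX_d^k$, let $\err(E)$ be the maximum of $P^\fp(E)$ over all $\fp$
with at least two blocks. Let $E^{(r)}\subset\cX_{d+1}^k$ be the event that there are $r$
disjoint $k$-tuples of children, each containing one child of every root, whose subtrees
form elements of $E$. We call these tuples \emph{witnesses}.

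\begin{lem}
\label{lem:amp}
There is a constant $C_2=C_2(\lambda,k,r)\ge1$ such that for all $d$ and $E$,
\[
P(E^{(r)})\ge\P\bigl\{\Poi(\lambda\sigma_kP(E))\ge r\bigr\}\;,\qquad
\err(E^{(r)})\le C_2\err(E)^{r/k^2}\;.
\]
\end{lem}

\begin{proof}
The first bound counts the clusters of type $[k]$ that lie in $E$.

For the second, work under $P^\fp$ and condition on the numbers of clusters of each type
at the roots. Any tuple of children then has law $P^{\fp'}$ for a refinement $\fp'$ of
$\fp$. It is thus a witness with probability at most $\err(E)$. Among $r$ disjoint tuples,
each shares a cluster with at most $k(k-1)$ others. So at least $r/k^2$ of them involve
disjoint sets of clusters, and these are independent. The number of choices of $r$ tuples
is at most the $r$th power of the product of the root degrees, which has finite
expectation.
\end{proof}

\begin{thm}
\label{thm:algo}
Let the model be supercritical and let $\delta>0$. For every sufficiently large $\lambda$
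there is a polynomial-time algorithm which, with probability tending to $1$ as
$n\to\infty$, returns at least $(1-\delta)n$ tuples, all of them correct.
\end{thm}

\begin{proof}
Let $k\ge2$ be the smallest number of trees for which a one-sided test exists at the given
$\lambda$. By the proof of Theorem~\ref{thm:sup}, $k$ exists and $\sigma_k$ is bounded below
independently of $\lambda$. By minimality, the law $P^\fp$ on infinite trees is absolutely
continuous with respect to the independent law whenever $\fp$ has at least two blocks.
There are therefore events with $\err\to0$ and with $P$-probability bounded below.

Set $r=2k^2+1$ and $\chi=\P\{\Poi(\lambda\sigma_k/2)\ge r\}$. We take $\lambda$ so large
that $\chi>\max(\frac12,1-\delta/m)$. A bounded number of applications of
Lemma~\ref{lem:amp}, with a single witness, raises the $P$-probability above $\frac12$ and
preserves $\err\to0$. We can thus fix a depth $d_0$ and a \emph{finite} set
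$E_0\subset\cX_{d_0}^k$ with $P(E_0)\ge\frac12$ and $C_2\err(E_0)\le\mathrm e^{-1}$. Define
$E_{j+1}=E_j^{(r)}$. Lemma~\ref{lem:amp} gives
\[
P(E_j)\ge\chi\;,\qquad\err(E_j)\le\exp(-2^j)\qquad\text{for all }j\ge1\;.
\]
Let $j=\lceil2\log_2\log n\rceil$ and $R=d_0+j+1$.

Given $k$ of the graphs, accept $(v_1,\dots,v_k)$ if the balls of radius $R$ are trees and
form an element of $E_{j+1}$. Since $k$, $r$ and $E_0$ are fixed, this can be decided in
polynomial time, by dynamic programming over $k$-tuples of vertices of the trees. The
branching-process approximation for one and two vertices, together with Chebyshev's
inequality, shows that at least $(\chi-o(1))n$ correct tuples are accepted with high
probability.

It remains to exclude incorrect tuples. By first-moment bounds, with high probability $U$
has maximum degree at most $\log n$, and no subgraph on at most $2(k+1)(R+1)$ vertices has
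more edges than vertices. Assume both properties, and suppose that a tuple is accepted
although its entries are not all equal. Let $S$ be the set of these entries.

Take a breadth-first spanning forest, rooted at $S$, of the subgraph of $U$ induced by the
vertices within distance $R$ of $S$. This subgraph has at most $k$ edges outside the
forest. Indeed, $k+1$ of them, with the forest paths from their ends to $S$, would form a
forbidden subgraph. Call a directed edge $(v,c)$ with $v\in S$ \emph{clean} if it belongs
to the forest and no edge of the subgraph outside the forest meets the branch below $c$. At
most $2k$ directed edges leaving vertices of $S$ are not clean, and each is used by at most
$k$ of the $r$ disjoint witnesses. Since $r>2k^2$, there is a witness $(c_1,\dots,c_k)$ for
which all the edges $(v_i,c_i)$ are clean.

Equality of the $c_i$ defines a partition $\fp$. It has at least two blocks, since each
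$c_i$ has a unique parent in the forest and the $v_i$ are not all equal. In $U\setminus S$,
the balls of radius $R-1$ around the distinct $c_i$ are disjoint trees with $n^{o(1)}$
vertices. The components of $c_i$ in $G_i$ within these balls form an element of $E_j$.

Fix $S$ and the $c_i$. The probability that these balls form a given typed rooted forest
$\mathsf F$ with $V$ vertices, $V'$ of them at depth less than $R-1$, is at most
\[
\frac{1}{|\mathrm{Aut}\,\mathsf F|}\Bigl(1-\frac{\bar\lambda}n\Bigr)^{V'(n-k-V)}
\prod_{e\in\mathsf F}\lambda a_{|\mathrm{type}(e)|}\;.
\]
For $V=n^{o(1)}$, this is at most twice the probability of $\mathsf F$ for independent
Galton--Watson trees. Summing over $\mathsf F$, $S$ and the $c_i$, we bound the probability
of any incorrect acceptance by
\[
o(1)+2n^{2k}\err(E_j)\le o(1)+2n^{2k}\mathrm e^{-(\log n)^2}=o(1)\;.
\]

Finally, run the procedure on the graphs indexed by $\{1,\dots,k-1,i\}$ for each
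$i\in\{k,\dots,m\}$, and merge the accepted tuples along their first entries. With high
probability this gives at least $(1-m(1-\chi)-o(1))n\ge(1-\delta)n$ tuples, all correct.
\end{proof}

In particular, for $s_3<s\le\sqrt\alpha$ and large $\lambda$, three common-core graphs can
be aligned in polynomial time on all but a small fraction of their vertices, although
Theorem~\ref{thm:local} rules out local alignment of any two of them.

\end{document}
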